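\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\DSP}{\ensuremath{\mathbf{DSP}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}

\title{The Approximation Threshold of Distributed Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributed signaling problem, one of $n$ possible items is sold to $k$ bidders in a second price auction. Each of $m$ mediators knows something about the item, and the goal is to choose what each of them announces so as to maximize the revenue. Feldman, Tennenholtz and Weinstein proved that the problem is hard to approximate within $m^{1/2-\eps}$, and asked what can be achieved with few mediators, even with two.

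We show that the approximation threshold is $\rho=\min\{n,k,m+\log n\}$, up to lower order terms in the exponent, throughout the range $m\ge 2$. There is an efficient $O(\rho\log\rho)$-approximation, and there is no efficient $\rho^{1-\eps}$-approximation unless $\NP\subseteq\BPP$. In particular, the hardness exponent $1/2$ improves to the optimal exponent $1$, and this already holds under $\mathrm{P}\neq\NP$. For two mediators we give a deterministic $O(\log n)$-approximation and prove hardness within $(\log n)^{1-\eps}$.
\end{abstract}

\section{Introduction}

A seller who runs a second price auction has to decide how much the bidders should learn about the good. If they learn too little, nobody bids high. If they learn too much, each variant of the good may attract a single serious bidder, who then pays almost nothing. When one party holds all the information, a simple bundling rule earns half of the optimal revenue~\cite{GNS07}.

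In display advertising the information is usually spread among several firms. Suppose that one firm knows the city of a web-site visitor and another knows her device. The first can merge cities into groups and the second can merge devices into groups. But every bundle they form together is a rectangle, and a grouping that creates competition in one rectangle may destroy it in many others. Feldman, Tennenholtz and Weinstein~\cite{FTW} introduced a model for this situation and showed that coordinating many such firms is computationally hard. In this paper we determine how hard it is for every number of firms.

\subsection{Model}

We use the model of~\cite{FTW}. An item is drawn from a set $I$ of $n\ge2$ items according to a known prior $\mu$. There are $k\ge2$ bidders, and bidder $i$ has a known value $v_{ij}\ge0$ for item $j$. Each of $m$ mediators has a partition $\cP_t$ of $I$ and observes the part that contains the item. A \emph{profile} chooses a coarsening $\cP'_t$ of $\cP_t$ for every mediator $t$. A mediator with $\cP'_t=\{I\}$ is \emph{silent}. The bidders learn the part of the \emph{joint partition} $\cP=\times_t\cP'_t$, the common refinement of the reports, and bid their expected values. The revenue is therefore
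\[
R(\cP)=\sum_{S\in\cP}r(S),\qquad\text{where}\quad r(S)=\max\nolimits^{(2)}_i w_i(S),\quad w_i(S)=\sum_{j\in S}\mu(j)v_{ij},
\]
and $\max^{(2)}$ denotes the second largest value. The \emph{Distributed Signaling Problem} $\DSP(n,k,m)$ asks for a profile of maximum revenue. We denote this revenue by $\OPT$. Throughout, $\log$ is in base $2$.

\subsection{Our Results}

The main theorem of~\cite{FTW} rules out an $O(m^{1/2-\eps})$-approximation for $\DSP(2m,m+1,m)$. The same paper shows that the all-silent profile is a $\min\{n,k-1\}$-approximation, and leaves open whether a small $m$ helps, even when $m=2$. To our knowledge these bounds have not been improved since. Our main result identifies the threshold.

\begin{theorem}[The approximation threshold]\label{thm:main}
Let $\rho=\min\{n,k,m+\log n\}$.
\begin{enumerate}
\item[(a)] There is an efficient randomized $O(\rho\log\rho)$-approximation algorithm for \DSP.
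\item[(b)] For every $\eps>0$ there is a $\rho_0$ with the following property. Let $k(n),m(n)\ge2$ be polynomially bounded functions, computable in time $\mathrm{poly}(n)$, for which $\rho\ge\rho_0$ for all large $n$. Unless $\NP\subseteq\BPP$, there is no efficient $\rho^{1-\eps}$-approximation algorithm for $\DSP(n,k(n),m(n))$.
\end{enumerate}
\end{theorem}

The assumption $m\ge2$ is needed, since a single mediator admits a $2$-approximation~\cite{GNS07}. At the two ends of the range we can say more. For the instances treated in~\cite{FTW}, the optimal exponent follows from a deterministic reduction.

\begin{theorem}[Many mediators]\label{thm:many}
For every $\eps>0$, it is NP-hard to approximate $\DSP(2m,m+1,m)$ within $m^{1-\eps}$, even when every mediator holds a single bit.
\end{theorem}

\begin{theorem}[Two mediators]\label{thm:two}
Let $\eps>0$, and let $k=k(n)$ be polynomially bounded and computable in time $\mathrm{poly}(n)$. Unless $\NP\subseteq\BPP$, $\DSP(n,k,2)$ cannot be efficiently approximated within
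\[(1-\eps)\cdot\min\{k-1,(\log n)^{1-\eps}\}.\]
Moreover, there is a constant $c>0$ such that for $k\ge\log n$ it cannot be efficiently approximated within $c\log n/\log\log n$, unless $\NP\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$.
\end{theorem}

Thus, for every fixed $k$, the ratio $k-1$ of the all-silent profile is optimal already for two mediators. The next theorem gives the matching algorithms.

\begin{theorem}[Approximation algorithms]\label{thm:alg}
\DSP{} admits
\begin{enumerate}
\item[(a)] an efficient deterministic $\bigl(1+\sum_t\lceil\log|\cP_t|\rceil\bigr)$-approximation, and
\item[(b)] an efficient randomized $O\bigl((m+\log n)\log(2m)\bigr)$-approximation.
\end{enumerate}
\end{theorem}

The ratio in (a) is at most $2\lceil\log n\rceil+1$ for two mediators, and at most $m+1$ for the one-bit mediators of Theorem~\ref{thm:many}. In general it can be of order $m\log n$. Part (b) shows that the two terms essentially add rather than multiply.

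\subsection{Additional Related Work}

The single mediator problem is due to Ghosh et al.~\cite{GNS07}, whose algorithm also compares revenue with welfare. With known valuations, a single mediator who may randomize can be optimized in polynomial time~\cite{EFGPT,MS12}. Dughmi et al.~\cite{DIR14} study other constraints on signals, such as a bound on their number. Guo and Deligkas~\cite{GD13} let one seller hide attributes of the item, with a choice that may depend on the item. They prove NP-hardness and study heuristics.

Our reductions borrow several ideas. The use of a helper bidder comes from~\cite{FTW}. Theorem~\ref{thm:many} is a short combination of their instance with the graph product argument of Chalermsook, Laekhanukit and Nanongkai~\cite{CLN13}. Geometrically spaced weights are a familiar source of logarithmic gaps, for instance in unique coverage~\cite{DFHS08}. Section~\ref{sec:mid} uses the conflict graph of Feige et al.~\cite{FGLSS}, the standard sampling of repeated constraints, and a majority argument in the style of Trevisan~\cite{Tre01}.

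\section{Preliminaries}

We call $\mu(j)v_{ij}$ the \emph{weight} of item $j$ for bidder $i$. Any nonnegative weights can be realized with a uniform prior. Adding worthless items, bidders who value nothing, or mediators who know nothing does not change $\OPT$, so instances can be padded freely. The following facts are immediate.

\begin{observation}\label{obs:basic}
For every bidder $i_0$ we have $r(S)\le\max_{i\ne i_0}w_i(S)$. If every $w_i(S)$ grows by an amount in $[0,y]$, then so does $r(S)$.
\end{observation}

All reductions start from a 3SAT formula of size $\nu$. A reduction has \emph{gap} $g$ if it outputs an instance and a number $\tau>0$ such that, with probability $1-o(1)$, we have $\OPT\ge g\tau$ when the formula is satisfiable and $\OPT\le\tau$ otherwise. Unless $\NP\subseteq\BPP$, an efficient reduction with gap $g$ rules out ratio $(1-\eps)g$. This includes ratios that hold in expectation, since the algorithm can be repeated.

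A \emph{Label Cover} instance is a bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a relation $\pi_e\subseteq\Sigma\times\Sigma$ for each edge $e$. Its \emph{value} is the largest fraction of edges satisfied by a labeling of the vertices. We use the following known results. In each of them $\eta>0$ is an arbitrary constant.

\begin{theorem}[\cite{Has99,Zuc07}]\label{thm:is}
It is NP-hard to distinguish $N$-node graphs with independence number $\alpha(G)\ge N^{1-\eta}$ from those with $\alpha(G)\le N^{\eta}$.
\end{theorem}

\begin{theorem}\label{thm:lc}
3SAT reduces to distinguishing Label Cover instances of value $1$ from those of value at most $\delta$, with either of the following sets of parameters.
\begin{enumerate}
\item[(i)] Time $\mathrm{poly}(\nu)$, $\delta=1/\log\nu$ and $\log|\Sigma|=O(\log^\eta\nu)$ \textup{(\cite[Theorem 6.4]{DS14}, building on \cite{MR10})}.
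\item[(ii)] Time $\nu^{O(\log\log\nu)}$, $\delta=1/\log^2\nu$ and $\log|\Sigma|=O(\log\log\nu)$ \textup{(the PCP theorem and \cite{Raz98})}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Small amortized free bit complexity \cite{Has99,HK05}]\label{thm:pcp}
There are constants $h_0$ and $F\ge2$, and a polynomial time reduction from 3SAT to systems of Boolean constraints, with the following properties. Each constraint has at most $h_0$ variables and at most $F$ satisfying assignments. If the formula is satisfiable, then so is the system. Otherwise, no assignment satisfies more than an $F^{-1/\eta}$ fraction of the constraints.
\end{theorem}

Constants hidden in asymptotic notation may depend on $\eta$ and $\eps$.

\section{Hardness of Approximating \DSP}

We give three reductions. Subsection~\ref{sec:many} handles polynomially many mediators. Subsection~\ref{sec:scale} introduces a random construction, which we apply to two mediators in Subsection~\ref{sec:two} and to the intermediate range in Subsection~\ref{sec:mid}. Subsection~\ref{sec:combine} combines the three.

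\subsection{Many mediators}\label{sec:many}

The reduction of~\cite{FTW} makes many copies of each node in order to absorb an additive error, and this costs a square root. We absorb the error by taking a power of the graph instead.

\begin{proposition}\label{prop:many}
Let $G$ be an $N$-node graph, let $\ell\ge1$, and put $m=N^\ell$. In time $\mathrm{poly}(m)$ one can build a $\DSP(2m,m+1,m)$ instance with one-bit mediators such that
\[\alpha(G)^\ell\le\OPT\le\alpha(G)^\ell+\ell N+1.\]
\end{proposition}

\begin{proof}
Let $H$ be the graph on $\ell$-tuples of nodes of $G$ in which two tuples are adjacent if they are adjacent in some coordinate. A set is independent in $H$ exactly when all its projections are independent in $G$, so $\alpha(H)=\alpha(G)^\ell$.

For each node $u$ of $H$ create a main item $u$, a helper item $u'$, a bidder and a mediator. The bidder has weight $1$ on the item $u$. One additional bidder has weight $1$ on every helper item. All other weights are $0$. The mediator of $u$ knows whether the item belongs to
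\[\{u,u'\}\cup\{p' : p\text{ is adjacent to }u\}.\]

Let $T$ be the set of non-silent mediators. Each $u\in T$ is the only main item in its part, and the remaining main items share one part. Every part earns at most $1$, and parts without main items earn nothing. The part of $u\in T$ earns $1$ if it contains a helper item, and $0$ otherwise. If $T$ is independent, this part contains $u'$. This proves the lower bound.

For the upper bound, consider the nodes $u\in T$ whose part contains a helper item $p(u)'$. Then $p(u)$ is equal or adjacent to $u$, and is not adjacent to any other node of $T$. The nodes with $p(u)=u$ form an independent set. For any other such $u$, choose a coordinate $i$ in which $p(u)_i$ is adjacent to $u_i$. No other node of $T$ has $i$-th coordinate $u_i$, since it would be adjacent to $p(u)$. Hence the pair $(i,u_i)$ determines $u$, and there are at most $\ell N$ such nodes.
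\end{proof}

\begin{corollary}\label{cor:many}
For every $\eta\in(0,1/4)$ there is a constant $C_1$ with the following property. Given a formula and an integer $z\ge\nu^{C_1}$, a deterministic $\mathrm{poly}(z)$ time reduction outputs a $\DSP(2m,m+1,m)$ instance with one-bit mediators, $2m\le z$, and gap $\Omega(z^{1-4\eta})$.
\end{corollary}

\begin{proof}
Take $G$ from Theorem~\ref{thm:is}, and choose $C_1$ so that $2N\le z^\eta$. Let $\ell$ be maximal with $2N^\ell\le z$, so that $m=N^\ell\ge z^{1-\eta}$. In the satisfiable case $\OPT\ge m^{1-\eta}\ge z^{1-2\eta}$. Otherwise $\OPT\le m^\eta+\ell N+1=O(z^{2\eta})$.
\end{proof}

Theorem~\ref{thm:many} follows by taking $\eta<\eps/4$.

\subsection{Multi-scale instances}\label{sec:scale}

With few mediators, each mediator must know a lot, and this gives it many unintended ways to create competition. To neutralize them, we scatter items at random at $L$ different densities, with the same total weight at each density. In a given bundle, items of a high density are averaged over all bidders and earn little. Items of a low density meet no random competitor of comparable weight. Only a few densities lie in between. A profile that earns much at all densities must therefore use competitors that we have planted.

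Fix a large integer $L$, and put $N=2^L$ and $J=N^{20}$. Each mediator $t$ has a set $\Gamma_t$ of \emph{symbols}, where $\sum_t|\Gamma_t|\le N^{22}$. Every item is placed at a point of $\prod_t\Gamma_t$, and mediator $t$ observes its $t$-th coordinate. A profile thus amounts to a partition of each $\Gamma_t$. We call a product of parts a \emph{cell}.

\begin{definition}
A \emph{template} is an efficiently samplable distribution over \emph{packets}. A packet has a \emph{location} $(x,y)$, which is uniform in $[J]^2$, and at most $Q\le N^3$ items. At most $q\le k-1$ of them are \emph{main items}, and the rest are \emph{helper items}. Each item is valued by a single bidder. Helper items are valued by bidder $0$. The main items are assigned to the bidders $1,\dots,k-1$ by a uniformly random injection, independently of everything else.

The \emph{multi-scale instance} of the template consists of $n_s=2^{s-1}N^{38}$ independent packets for each \emph{scale} $s=1,\dots,L$. Every item of scale $s$ has weight $1/n_s$.
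\end{definition}

There are fewer than $N^{39}$ packets, and hence at most $N^{42}$ items. Call a packet \emph{alone} if no other packet has its location. Conditioned on its own contents, a packet is alone with probability at least $1-1/N$.

The packets far outnumber the symbols, so a profile cannot adapt to the random choices.

\begin{lemma}\label{lem:conc}
With probability $1-o(1)$, the revenue of every profile is within $1$ of its expectation.
\end{lemma}

\begin{proof}
Fix a profile. By Observation~\ref{obs:basic}, replacing one packet of scale $s$ changes the revenue by at most $Q/n_s$. The squares of these bounds sum to $Q^2\sum_s1/n_s\le2N^{-32}$. By McDiarmid's inequality~\cite{McD89}, the revenue deviates by more than $1$ with probability at most $2\exp(-N^{32})$. There are at most $\exp(N^{22}\ln N^{22})$ profiles, so a union bound completes the proof.
\end{proof}

To bound the expectation, fix a profile under which the main items of a packet always lie in distinct cells. For a cell $S$, let $\lambda_S$ be the probability that a random packet has a main item in $S$, and let $\kappa_S$ be its expected number of items in $S$. Then $\lambda_S\le\kappa_S$, $\sum_S\lambda_S\le q$ and $\sum_S\kappa_S\le Q$. Call $S$ \emph{popular} if $\kappa_S\ge N^{-44}$. There are at most $N^{47}$ popular cells. Define:
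\begin{itemize}
\item $\beta=\sum_{S\text{ popular}}\lambda_S$, the expected number of main items of a packet that lie in popular cells.
\item $\gamma$, the expected number of pairs formed by a main item and a helper item of one packet that lie in a common cell $S$ with $\lambda_S\le N^{-38}$.
\end{itemize}

\begin{lemma}\label{lem:scale}
The expected revenue of such a profile is at most
\[\frac{Lq}{k-1}+L\gamma+\beta\bigl(5+\log(LQ)\bigr)+2.\]
\end{lemma}

\begin{proof}
Cells with $\lambda_S=0$ earn nothing. For any other cell $S$, call a scale $s$ \emph{dense} if $n_s\lambda_S\ge1$, \emph{sparse} if $n_sL\kappa_S<1$, and \emph{critical} otherwise. No scale is both dense and sparse. If $S$ is not popular, then $\sum_sn_sL\kappa_S\le N^{-4}$, and so all scales are sparse.

Let $Z_i$ be the weight, for bidder $i\ge1$, of the main items of dense scales in $S$. We claim that
\begin{equation}\label{eq:three}
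r(S)\le\max_{i\ge1}Z_i+(\text{weight of critical main items in }S)+\sum_z(\text{weight of }S\setminus\{z\}),
\end{equation}
where $z$ ranges over the main items of sparse scales in $S$. If there is no such $z$, apply Observation~\ref{obs:basic} with $i_0=0$. Otherwise apply it with $i_0$ equal to the bidder of $z$. We bound the expectations of the three terms, summed over all cells.

\emph{Dense scales.} A packet has an item of bidder $i\ge1$ in $S$ with probability $\lambda_S/(k-1)$. Hence $\E Z_i\le L\lambda_S/(k-1)$, and
\[\sum_i\mathrm{Var}(Z_i)\le\lambda_S\sum_{s\text{ dense}}\frac1{n_s}\le2\lambda_S^2.\]
It follows that $\E\max_iZ_i\le L\lambda_S/(k-1)+\sqrt2\,\lambda_S$. Only popular cells have dense scales, so the total is at most $Lq/(k-1)+2\beta$.

\emph{Critical scales.} These satisfy $1/(L\kappa_S)\le n_s<1/\lambda_S$. There are at most $1+\log(L\kappa_S/\lambda_S)$ of them, and each contributes expected weight $\lambda_S$. Again only popular cells matter. By the concavity of the logarithm, the total is at most
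\[\beta+\beta\log(LQ/\beta)\le\beta+\beta\log(LQ)+1.\]

\emph{Sparse scales.} The items of $S\setminus\{z\}$ from the packet of $z$ are helper items. A cell with a sparse scale has $\lambda_S\le1/n_1=N^{-38}$, so these items contribute at most $\gamma$ per scale and $L\gamma$ in total. The other packets are independent of $z$, and their expected weight in $S$ is at most $L\kappa_S$. They therefore contribute at most $\lambda_S\sum_{s\text{ sparse}}n_sL\kappa_S$. This geometric sum is at most $2\lambda_S$ for a popular cell, and at most $N^{-4}\lambda_S$ for any other cell. The total is at most $L\gamma+2\beta+1$.

Adding the three bounds proves the lemma.
\end{proof}

\subsection{Two mediators}\label{sec:two}

We encode a label as a way to pair the symbols of a mediator. A satisfying labeling then places each main item in a cell with one of its own helper items. A mediator could try to use many labels at once by forming large groups. However, very large groups destroy sparsity, and an expansion property limits the number of labels that a smaller group can serve.

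\begin{proposition}\label{prop:two}
Consider a Label Cover instance with $|E|,|\Sigma|\le N=2^L$, and let $k\ge2$. In randomized time $\mathrm{poly}(N,k)$ one can build a $\DSP(N^{42},k,2)$ instance such that the following holds with probability $1-o(1)$. If the value is $1$, then $\OPT\ge L-2$. If the value is at most $\delta$, then
\[\OPT\le\frac L{k-1}+9\delta L+\log\bigl(L(1+|\Sigma|^2)\bigr)+8.\]
\end{proposition}

For each $\sigma\in\Sigma$, choose an independent uniformly random permutation $\phi_\sigma$ of $[J]$.

\begin{claim}\label{cl:expand}
With probability $1-o(1)$, all $X,X'\subseteq[J]$ with $|X|\le N^3$ satisfy
\[\bigl|\{(x,\sigma)\in X\times\Sigma:\phi_\sigma(x)\in X'\}\bigr|\le|X'|+2|X|.\]
\end{claim}

\begin{proof}
Fix $X$ of size $j\le N^3$, and reveal the at most $N^4$ values $\phi_\sigma(x)$ with $x\in X$ one at a time. Each repeats an earlier value with conditional probability at most $N^4/(J-N^3)\le2N^{-16}$. So there are $2j$ or more repetitions with probability at most $(N^4\cdot2N^{-16})^{2j}$. A union bound over all $X$ gives failure probability at most $\sum_{j\ge1}(4N^{-4})^j=o(1)$. Finally, the left side of the claimed inequality is at most $|X'|$ plus the number of repetitions.
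\end{proof}

Fix permutations with this property, and delete isolated vertices from the Label Cover instance. The template is as follows.
\begin{itemize}
\item The first mediator has symbols $(a,x)$ and $(a,x)'$ for every left vertex $a$ and $x\in[J]$. The second has symbols $(b,y)$ and $(b,y)'$ for every right vertex $b$ and $y\in[J]$.
\item To sample a packet, choose an edge $e=(a,b)$ and a location $(x,y)$ uniformly and independently. There is one main item, placed at $((a,x),(b,y))$. For every $(\sigma,\tau)\in\pi_e$ there is a helper item at $\bigl((a,\phi_\sigma(x))',(b,\phi_\tau(y))'\bigr)$.
\end{itemize}
Here $q=1$ and $Q=1+|\Sigma|^2$, and there are at most $4NJ\le N^{22}$ symbols.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Suppose that a labeling $(\sigma_a)$, $(\tau_b)$ satisfies all edges. Let the first mediator pair $(a,x)$ with $(a,\phi_{\sigma_a}(x))'$, and let the second pair $(b,y)$ with $(b,\phi_{\tau_b}(y))'$. Every main item then shares its cell with a helper item of the same weight, and main items with distinct locations lie in distinct cells. Counting the packets that are alone, the expected revenue is at least $(1-1/N)L\ge L-1$. Lemma~\ref{lem:conc} gives $\OPT\ge L-2$.

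Now suppose that the value is at most $\delta$, and fix any profile. Since $\beta\le1$, by Lemmas~\ref{lem:conc} and~\ref{lem:scale} it suffices to show that $\gamma\le9\delta$.

For a part $X$ of the first mediator, write $X_a=\{x:(a,x)\in X\}$ and $X'_a=\{x:(a,x)'\in X\}$. Let $p_a(\sigma)$ be the fraction of $x\in[J]$ for which the part $X$ containing $(a,x)$ satisfies $|X_a|\le N^3$ and $\phi_\sigma(x)\in X'_a$. By Claim~\ref{cl:expand},
\[\sum_\sigma p_a(\sigma)\le\frac1J\sum_X\bigl(|X'_a|+2|X_a|\bigr)=3.\]
Define $Y_b$ and $p_b(\tau)$ in the same way for the second mediator.

Suppose the main item of a packet with edge $(a,b)$ lies in the cell $S=X\times Y$. Then $\lambda_S\ge|X_a||Y_b|/(|E|J^2)\ge|X_a||Y_b|N^{-41}$. So $\lambda_S\le N^{-38}$ forces $|X_a|,|Y_b|\le N^3$. As $x$ and $y$ are independent,
\[\gamma\le\E_{e=(a,b)}\sum_{(\sigma,\tau)\in\pi_e}p_a(\sigma)p_b(\tau).\]
Label the vertices independently, so that $a$ receives $\sigma$ with probability at least $p_a(\sigma)/3$ and $b$ receives $\tau$ with probability at least $p_b(\tau)/3$. In expectation this satisfies at least a $\gamma/9$ fraction of the edges. Hence $\gamma\le9\delta$.
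\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $N$ be the least power of two that is at least $\max\{\nu,|E|,|\Sigma|\}$, and put $n=N^{42}$, so that $\log n=42L$. With Theorem~\ref{thm:lc}(i), the gap is at least
\begin{equation}\label{eq:gap}
\frac{L-2}{L/(k-1)+O(L^\eta)}.
\end{equation}
For $\eta=\eps/2$ this is at least $(1-o(1))\min\{k-1,(\log n)^{1-\eps}\}$. With Theorem~\ref{thm:lc}(ii), the term $O(L^\eta)$ becomes $O(\log L)$. For $k\ge\log n$ the gap is then $\Omega(\log n/\log\log n)$.
\end{proof}

\subsection{An intermediate number of mediators}\label{sec:mid}

An instance with $m$ one-bit mediators can be solved in time $2^m\mathrm{poly}(n)$. For, say, $m=\log^2n$ we therefore need a different construction from that of Subsection~\ref{sec:many}.

In the new construction, a packet has up to $d$ main items, each of which differs from a common \emph{center} in one coordinate. Their bidders are distinct, so the packet can earn much only if many mediators separate these items from the center. But a mediator that does so for many packets also tends to react to the centers, and this separates main items from their helpers. A satisfying assignment is essentially the only way to achieve the first effect without the second.

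\begin{proposition}\label{prop:mid}
Fix $\eta\in(0,1)$. Given a formula and an integer $d\ge2$, a randomized $\mathrm{poly}(\nu,d)$ time reduction outputs a $\DSP(n,d+1,d+2)$ instance with $n=\mathrm{poly}(\nu,d)$ and gap
\[\Omega\left(\frac{d^{1-\eta}}{\log^2d\cdot\log(d\log n)}\right).\]
\end{proposition}

Apply Theorem~\ref{thm:pcp}, and let $\nu'\ge\nu$ be a polynomial bound on the number of variables. Let $\ell$ be the least integer with $F^{\ell/\eta}\ge d$. Then $F^\ell\le Fd^\eta$ and $h:=h_0\ell=O(\log d)$. Sample $6d\nu'$ independent uniformly random $\ell$-tuples of constraints.

A \emph{view} is a sampled tuple together with an assignment to its variables that satisfies all of its constraints. Let $V$ be the set of views. If some tuple has no view, the formula is unsatisfiable and we output an instance with zero weights. So assume that $6d\nu'\le|V|\le6d\nu'F^\ell$.

If the formula is satisfiable, a satisfying assignment agrees with at least an $F^{-\ell}$ fraction of the views. If it is not, a fixed assignment satisfies a random tuple with probability at most $1/d$. By the Chernoff bound it satisfies more than $12\nu'$ of the sampled tuples with probability at most $e^{-2\nu'}$. Hence, in the unsatisfiable case, with probability $1-o(1)$,
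\begin{equation}\label{eq:views}
\text{every assignment agrees with at most a $2/d$ fraction of the views.}
\end{equation}

For a variable $\xi$ and a bit $b$, let $V_{\xi,b}$ be the set of views $u$ with $u(\xi)=b$. Let $N$ be the least power of two that is at least $|V|$, and put $n=N^{42}$. The template has $k=d+1$, $q=d$ and $Q=2d$, and is defined as follows.
\begin{itemize}
\item Two mediators have symbol set $[J]$. For every item of a packet with location $(x,y)$, they observe $x$ and $y$, respectively. The other mediators are numbered $1,\dots,d$ and have symbol set $V\cup\{\bot\}$.
\item A packet has a uniformly random \emph{root} $u\in V$, independent of its location, and a \emph{center} $c=(c_1,\dots,c_d)$. Given $u$, the coordinates $c_t$ are sampled independently, as follows. Pick $i\in[2h]$ uniformly. If $u$ has an $i$-th variable $\xi$ and $V_{\xi,1-u(\xi)}$ is nonempty, then $c_t$ is a uniform element of this set. Otherwise $c_t=\bot$. Note that $\Pr[c_t=\bot\mid u]\ge1/2$.
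\item For every $t$ with $c_t=\bot$, the packet has a $t$-th main item and a $t$-th helper item. Both have symbol $u$ in coordinate $t$. In the other $d-1$ coordinates, the main item agrees with $c$ and the helper item has $\bot$.
\end{itemize}

\begin{claim}\label{cl:yes}
If the formula is satisfiable, some profile has expected revenue $\Omega(Ld^{1-\eta})$.
\end{claim}

\begin{proof}
Let $A$ be the set of views that agree with a satisfying assignment. The location mediators reveal everything, and every other mediator reveals whether its symbol is in $A$. If the root of a packet is in $A$, then no $c_t$ is in $A$. Its $t$-th main item then shares a cell with its $t$-th helper item, and these cells are distinct for distinct $t$. Counting the packets that are alone, the expected revenue is at least $(1-1/N)\cdot L\cdot F^{-\ell}\cdot d/2$.
\end{proof}

Now assume~\eqref{eq:views}, and fix any profile. A symbol is \emph{loud} for mediator $t\in[d]$ if it is not in the same part as $\bot$. The \emph{support} of a point is the set of $t\in[d]$ for which its $t$-th symbol is loud. All points of a cell have the same support. Let $\theta(u)$ be the number of mediators for which the view $u$ is loud, and let $\psi(u)$ be the expected size of the support of the center, given that the root is $u$.

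\begin{claim}\label{cl:psi}
$\Psi:=\E_{u\in V}\left[\dfrac{\theta(u)}{1+\psi(u)}\right]\le2+2h^2$.
\end{claim}

\begin{proof}
Let $\bar\theta(\xi,b)$ be the average of $\theta$ over $V_{\xi,b}$, or $0$ if this set is empty. Then
\[\psi(u)=\frac1{2h}\sum_{\xi}\bar\theta(\xi,1-u(\xi)),\]
where $\xi$ ranges over the variables of $u$. Assign to each variable $\xi$ a bit $b$ that maximizes $\bar\theta(\xi,b)$. By~\eqref{eq:views}, the views that agree with this assignment contribute at most $d\cdot2/d=2$ to $\Psi$.

Any other view $u$ lies in some $V_{\xi,b}$ with $\bar\theta(\xi,b)\le\bar\theta(\xi,1-b)$, and so $\psi(u)\ge\bar\theta(\xi,b)/(2h)$. Charge $u$ to such a pair $(\xi,b)$. The sum of $\theta(u)/(1+\psi(u))$ over the views charged to $(\xi,b)$ is at most
\[\frac{|V_{\xi,b}|\,\bar\theta(\xi,b)}{1+\bar\theta(\xi,b)/(2h)}\le2h|V_{\xi,b}|.\]
The claim follows because $\sum_{\xi,b}|V_{\xi,b}|\le h|V|$.
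\end{proof}

\begin{claim}\label{cl:no}
The expected revenue of the profile is $O(L\log^2d\cdot\log(dL))$.
\end{claim}

\begin{proof}
Delete the $t$-th main item of a packet whenever the root is not loud for $t$. The deleted items of one packet lie in a single cell and have distinct bidders. By Observation~\ref{obs:basic}, the deletion costs at most $1/n_s$ per packet of scale $s$, and at most $L$ in total.

A packet with root $u$ retains at most $\theta(u)$ main items. If the $t$-th one is retained, its support is the support of the center together with the new element $t$. So the retained main items lie in distinct cells, and Lemma~\ref{lem:scale} applies to the modified template.

Given the root $u$, the coordinates of the center are loud independently, with probabilities $p_t\le1/2$ that sum to $\psi(u)$. Hence the support of the center equals any given set with probability at most $\prod_t(1-p_t)\le e^{-\psi(u)}$. We use this fact twice.

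First, the $t'$-th helper item has support contained in $\{t'\}$. A retained $t$-th main item can share its cell only if $t=t'$ and the center has empty support. Thus $\gamma\le\E_u[\theta(u)e^{-\psi(u)}]\le\Psi$.

Second, the $t$-th main item is retained and lies in a given cell with probability at most $e^{-\psi(u)}$, and there are at most $N^{47}$ popular cells. Roots with $\psi(u)\ge48L$ therefore contribute at most $dN^{47}e^{-48L}\le1$ to $\beta$. Every other root satisfies $\theta(u)\le(1+48L)\,\theta(u)/(1+\psi(u))$. Thus $\beta\le1+(1+48L)\Psi$.

By Lemma~\ref{lem:scale}, the expected revenue before the deletion is at most
\[2L+L\Psi+\bigl(1+(1+48L)\Psi\bigr)\bigl(5+\log(2dL)\bigr)+2.\]
It remains to substitute $\Psi=O(\log^2d)$ from Claim~\ref{cl:psi}.
\end{proof}

Proposition~\ref{prop:mid} follows from Claims~\ref{cl:yes} and~\ref{cl:no} and Lemma~\ref{lem:conc}.

\subsection{The whole range}\label{sec:combine}

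\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume $\eps<1$, put $\eta=\eps/5$, and let $C_1$ be the constant of Corollary~\ref{cor:many}. Choose an integer $C_2$ so large that the following two reductions produce at most $\nu^{C_2}$ items: that of Proposition~\ref{prop:two} applied to Theorem~\ref{thm:lc}(i), and that of Proposition~\ref{prop:mid} with $d\le\nu^{C_1}$. Given a formula, set $n=\nu^{C_2}$, $k=k(n)$, $m=m(n)$ and $z=\min\{n,k,m\}$. There are three cases.
\begin{itemize}
\item If $z\le\log n$, then $\rho\le\min\{k,2\log n\}$. Use two mediators. Since $L=\Theta(\log n)$, the gap~\eqref{eq:gap} is $\Omega(\rho^{1-\eta})$.
\item If $\log n<z\le\nu^{C_1}$, then $\rho\le2z$. Use Proposition~\ref{prop:mid} with $d=z-2$. The gap is $\Omega(z^{1-\eta}/\log^3z)=\Omega(\rho^{1-2\eta})$.
\item If $z>\max\{\log n,\nu^{C_1}\}$, then again $\rho\le2z$. Corollary~\ref{cor:many} gives gap $\Omega(\rho^{1-4\eta})$.
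\end{itemize}
In each case the instance can be padded to exactly $n$ items, $k$ bidders and $m$ mediators. The hidden constants depend only on $\eps$, so the gap exceeds $2\rho^{1-\eps}$ once $\rho_0$ is large enough.
\end{proof}

\section{Approximation Algorithms for \DSP}

Both algorithms release the mediators' information one bit at a time and return the best profile they encounter. During this process, the welfare rises to a level that bounds $\OPT$. A single bit cannot raise the welfare by more than the current revenue, so the revenue must be high at some point.

\subsection{A deterministic algorithm}

Let $i^*$ maximize $w_i(I)$, and define
\[f(S)=\max_{i\ne i^*}w_i(S),\qquad W(\cP)=\sum_{S\in\cP}f(S).\]
Let $\cA=\times_t\cP_t$ be the joint partition under full revelation. We call its parts \emph{atoms} and put $W^*=W(\cA)$. The function $f$ is monotone and subadditive, so refining a partition does not decrease $W$. By Observation~\ref{obs:basic}, $r(S)\le f(S)$ for all $S$. Hence
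\begin{equation}\label{eq:bench}
\OPT\le W^*\qquad\text{and}\qquad W(\{I\})=R(\{I\}).
\end{equation}

\begin{lemma}\label{lem:split}
If $S$ is the disjoint union of $S^0$ and $S^1$, then
\[0\le f(S^0)+f(S^1)-f(S)\le\min\{r(S),f(S^0),f(S^1)\}.\]
\end{lemma}

\begin{proof}
All bounds except the one by $r(S)$ follow from subadditivity and monotonicity. Let bidders $i_0$ and $i_1$ attain $f(S^0)$ and $f(S^1)$. If $i_0=i_1$, the middle expression is zero. Otherwise $f(S^0)+f(S^1)\le w_{i_0}(S)+w_{i_1}(S)$. The larger of these two terms is at most $f(S)$, and the smaller is at most $r(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Name the parts of $\cP_t$ by distinct strings of $\lceil\log|\cP_t|\rceil$ bits. Reveal all $T=\sum_t\lceil\log|\cP_t|\rceil$ bit positions one after another. This gives feasible joint partitions $\{I\}=\cQ_0,\cQ_1,\dots,\cQ_T=\cA$. Each step splits every part into at most two, so Lemma~\ref{lem:split} gives $W(\cQ_{s+1})-W(\cQ_s)\le R(\cQ_s)$. By~\eqref{eq:bench},
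\[\OPT\le W^*\le R(\cQ_0)+\sum_{s=0}^{T-1}R(\cQ_s)\le(T+1)\max_sR(\cQ_s).\qedhere\]
\end{proof}

\subsection{A randomized algorithm}

To do better, we reveal random bits in a random order. After a while, an entropy bound shows that a typical step gains much less than the current revenue.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: Random Revelation}
\begin{enumerate}
\item Start with all mediators silent, and let $\cQ_0=\{I\}$ and $T=\lceil6m\ln n\rceil$.
\item For $s=0,\dots,T-1$: choose a uniformly random mediator $t$, and give each part of $\cP_t$ a fresh uniformly random bit. Mediator $t$ adds this bit to its report. Let $\cQ_{s+1}$ be the new joint partition.
\item Return the profile of highest revenue among those encountered.
\end{enumerate}
\end{minipage}}
\end{center}

Let $\Delta_s=W(\cQ_{s+1})-W(\cQ_s)$, and let $\ell_t$ be the number of times mediator $t$ is chosen in the first $s$ steps. Note that
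\begin{equation}\label{eq:ell}
\E\,2^{-\ell_t}=\Bigl(1-\frac1{2m}\Bigr)^s\le e^{-s/(2m)}.
\end{equation}

\begin{lemma}\label{lem:step}
For every $1\le s<T$, $\quad\E\Delta_s\le\dfrac{4\ln n}s\,\E R(\cQ_s)+e^{-s/(8m)}\,W^*$.
\end{lemma}

\begin{proof}
For the analysis, draw fresh bits for every mediator. The bits of mediator $t$ split each $S\in\cQ_s$ into sets $S^0$ and $S^1$. Put $g_t(S)=f(S^0)+f(S^1)-f(S)$. Then
\[\E\Delta_s=\frac1m\,\E\sum_t\sum_{S\in\cQ_s}g_t(S).\]

A \emph{$t$-line} is a part of the joint partition formed by the current reports of all mediators except $t$. Let $\Lambda_t(S)$ be the $t$-line containing $S$. For a $t$-line $\Lambda$, let $\bar r(\Lambda)$ be the sum of $r(S)$ over the parts $S\in\cQ_s$ inside it. Put $K=e^{s/(4m)}$. Call $S$ \emph{$t$-light} if $r(S)\le\bar r(\Lambda_t(S))/K$, and \emph{$t$-heavy} otherwise.

\emph{Light parts.} Suppose $R(\cQ_s)>0$, since otherwise all $g_t(S)$ vanish. Choose a part $S$ with probability $r(S)/R(\cQ_s)$, and let $Y_t$ be the current report of mediator $t$ on $S$. The chain rule for entropy (in nats) gives the following form of Han's inequality:
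\[
\sum_t\sum_{S:\,r(S)>0}\frac{r(S)}{R(\cQ_s)}\ln\frac{\bar r(\Lambda_t(S))}{r(S)}
=\sum_tH(Y_t\mid Y_{-t})\le H(Y_1,\dots,Y_m)\le\ln n.
\]
All the logarithms are nonnegative, and those of light parts are at least $\ln K$. By Lemma~\ref{lem:split}, $g_t(S)\le r(S)$, and so
\begin{equation}\label{eq:light}
\sum_t\sum_{S\ t\text{-light}}g_t(S)\le\frac{\ln n}{\ln K}\,R(\cQ_s)=\frac{4m\ln n}s\,R(\cQ_s).
\end{equation}

\emph{Heavy parts.} For a union of atoms $S$, let $\omega(S)$ be the sum of $f$ over its atoms. Then $\omega$ is additive, $f\le\omega$, and $\omega(I)=W^*$. Lemma~\ref{lem:split} gives $g_t(S)^2\le\omega(S^0)\,\omega(S^1)$.

Fix $t$. Condition on the sequence of mediators chosen in the first $s$ steps and on the bits of all mediators except $t$. This determines $\ell_t$ and the $t$-lines. For a $t$-line $\Lambda$,
\[\sum_{S\subseteq\Lambda}g_t(S)^2\le\sum_{\{X,X'\}}\omega(\Lambda\cap X)\,\omega(\Lambda\cap X'),\]
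where the sum on the right is over pairs of distinct parts of $\cP_t$ whose first $\ell_t$ bits agree. Each pair agrees with probability $2^{-\ell_t}$. So the conditional expectation is at most $2^{-\ell_t}\omega(\Lambda)^2$.

The line $\Lambda$ contains at most $K$ parts that are $t$-heavy. By the Cauchy--Schwarz and Jensen inequalities, the sum of $g_t$ over these parts has conditional expectation at most $\sqrt{K2^{-\ell_t}}\,\omega(\Lambda)$. Sum over the lines and remove the conditioning. By Jensen's inequality and~\eqref{eq:ell},
\begin{equation}\label{eq:heavy}
\E\sum_{S\ t\text{-heavy}}g_t(S)\le\sqrt{Ke^{-s/(2m)}}\;W^*=e^{-s/(8m)}\,W^*.
\end{equation}
The lemma follows from~\eqref{eq:light} and~\eqref{eq:heavy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Let $\bar R$ be the expected revenue of Algorithm 1, so that $\E R(\cQ_s)\le\bar R$ for all $s$. Any two atoms are distinguished by some mediator. By~\eqref{eq:ell}, they share a part of $\cQ_T$ with probability at most $e^{-T/(2m)}\le n^{-3}$. Hence $\cQ_T=\cA$ with probability at least $1-\binom n2n^{-3}\ge3/4$, and $\E W(\cQ_T)\ge\frac34W^*$.

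Lemma~\ref{lem:split} gives $\E\Delta_s\le\bar R$ for every $s$. Let $s_0=\lceil8m\ln(36m)\rceil$. For $s\ge s_0$ we combine this bound with Lemma~\ref{lem:step} to get
\[\E\Delta_s\le\min\Bigl\{1,\frac{4\ln n}s\Bigr\}\bar R+e^{-s/(8m)}W^*.\]
Since $4\ln n\le T\le8m\ln n$, the two resulting sums satisfy
\[\sum_{s=1}^T\min\Bigl\{1,\frac{4\ln n}s\Bigr\}\le4\ln n\,(1+\ln(2m)),\qquad\sum_{s\ge s_0}e^{-s/(8m)}\le\frac{8m+1}{36m}\le\frac14.\]
Together with $W(\cQ_0)=R(\cQ_0)\le\bar R$, this yields
\[\tfrac34W^*\le\bigl(1+s_0+4\ln n\,(1+\ln(2m))\bigr)\bar R+\tfrac14W^*.\]
Therefore $\OPT\le W^*=O\bigl((m+\log n)\log(2m)\bigr)\cdot\bar R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\rho=m+\log n$, use Algorithm 1. Otherwise $\rho=\min\{n,k\}$, and the all-silent profile is a $\rho$-approximation by~\cite[Theorem 1.2]{FTW}.
\end{proof}

\section{Discussion}

The approximability of \DSP{} is governed by $\min\{n,k,m+\log n\}$. The step from one mediator to two already replaces a constant ratio by an essentially logarithmic one. After that, further mediators make little difference until there are more than about $\log n$ of them, and from then on the ratio grows linearly.

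Our bounds determine the exponent of $\rho$, but not the lower order factors. For two mediators, a factor of $\log\log n$ separates Theorem~\ref{thm:alg}(a) from the second part of Theorem~\ref{thm:two}. It comes from the critical scales in Lemma~\ref{lem:scale}, and we do not know whether it can be removed. We also do not know whether the factor $\log(2m)$ in Theorem~\ref{thm:alg}(b) is necessary. Finally, only the reduction of Subsection~\ref{sec:many} is deterministic. It would be interesting to prove all of Theorem~\ref{thm:main}(b) assuming only $\mathrm{P}\ne\NP$.

\end{document}
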